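\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\veff}{\mathrm{veff}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\upi}{\underline{\pi}}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Map}{Map}
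\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the comparison between motivic and equivariant slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heard showed that, over a subfield of $\R$, Betti realization carries the effective slice tower of a localized quotient of $\MGL$, or of a motivic Landweber exact spectrum, to the $C_2$-equivariant slice tower of its realization. We give a short proof. An induction on the weight reduces the theorem to the case of motivic cohomology, so that neither cellular slice filtrations nor a prior computation of the slices is needed. The argument also removes cellularity from Heard's general criterion, and shows that the realizations are strongly even.
\end{abstract}

\maketitle

\section{Introduction}

Motivic and equivariant stable homotopy theory each have a slice filtration. The first is due to Voevodsky \cite{Voe}, and the second to Dugger \cite{Dug} and Hill, Hopkins and Ravenel \cite{HHR}. For a field $k\subseteq\R$ the two settings are linked by the Betti realization functor $\Re\colon\SH(k)\to\SH(C_2)$.

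In general $\Re$ does not match the two filtrations, since only the motivic one is invariant under suspension. It does match them for $K$-theory: the motivic slice $\Sigma^{2q,q}\M\Z$ realizes to $\Sigma^{q\rho}H\underline{\Z}$, which is the $2q$-slice of Real $K$-theory. Heard \cite[Theorems 1.1, 5.16 and 5.20]{Hea} proved that the same happens for a large family of spectra built from algebraic cobordism. We prove his theorem in the following form, where $E^{\tp}$ denotes the underlying non-equivariant spectrum of $\Re E$.

\begin{thm}\label{thm:main}
Let $k\subseteq\R$ be a field, and let $E\in\SH(k)$ be a localized quotient of $\MGL$ or a motivic Landweber exact spectrum. The maps $\Re f_qE\to\Re E$ induce equivalences of towers
\[
\Re f_qE\xrightarrow{\ \simeq\ }P_{2q}\Re E\xrightarrow{\ \simeq\ }P_{2q-1}\Re E\qquad(q\in\Z).
\]
The odd slices of $\Re E$ vanish, and the even ones are
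\[
\Re s_qE\simeq P^{2q}_{2q}\Re E\simeq\Sigma^{q\rho}H\underline{\pi_{2q}E^{\tp}}.
\]
The regular slice tower of $\Re E$ agrees with its Hill--Hopkins--Ravenel slice tower.
\end{thm}

Following Hill and Meier \cite{HM}, a $C_2$-spectrum $Y$ is \emph{even} if $\upi_{q\rho-1}Y=0$ for all $q$. It is \emph{strongly even} if, in addition, each Mackey functor $\upi_{q\rho}Y$ is constant.

\begin{cor}\label{cor:main}
Localized quotients of Real bordism $M\R$, and realizations of motivic Landweber exact spectra, are strongly even.
\end{cor}

Evenness is proved in \cite{Hea}. Strong evenness was known for $M\R$ by work of Hu and Kriz \cite{HK}, and for quotients of $BP\R$ by work of Greenlees and Meier \cite{GM}.

Heard's proof passes through two auxiliary filtrations on cellular spectra, and moves between filtrations with an abstract form of a theorem of Pelaez \cite{Pel}. It relies on the slices of the sphere spectrum, on Spitzweck's description of the slices of $\MGL$ and of Landweber exact spectra \cite{Spi10,Spi12}, and on the extension of that description to localized quotients by Levine and Tripathi \cite{LT}. The later work known to us quotes Heard's theorem \cite{CKQ,CHR} or adapts his method \cite[Section 4.2]{BHS}.

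None of these results is used below. For localized quotients, our inputs beyond standard facts are the Hopkins--Morel--Hoyois equivalence (Theorem~\ref{thm:hmh}) and the realization of motivic cohomology (Theorem~\ref{thm:ho}). Both are also inputs to the original proof. For Landweber exact spectra we add their defining formula and Spanier--Whitehead duality.

\subsection*{Outline of the proof}
The theorem follows once we know that $\Re f_qE$ is slice $2q$-connective and that $\Re s_qE$ has the form $\Sigma^{q\rho}H\underline{B}$ (Theorem~\ref{thm:compare} and Corollary~\ref{cor:criterion}). For fixed $q$, these conditions are preserved by extensions and filtered colimits in $E$. They hold for Tate twists of motivic cohomology, and for all sufficiently high twists of very effective spectra. Now a quotient of $\MGL$ maps to motivic cohomology, and the fiber is built from \emph{strictly positive} twists of other quotients. A descending induction on the twist, run for all quotients at once, finishes the proof (Proposition~\ref{prop:induction}). The Landweber exact case is a formal consequence of the case of $\MGL$.

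Several of the ideas have earlier sources. Deducing all slices from the quotient by all the polynomial generators is the strategy of \cite{Spi10}, \cite{LT} and \cite[Section 6]{HHR}. Those papers construct a filtration by monomial ideals, and the point of our induction is that no such filtration has to be constructed. Theorem~\ref{thm:compare} is modelled on Heard's criterion. Its proof combines the recognition principle of \cite[Lemma 4.16]{HHR} with exhaustiveness of the slice tower, which Pelaez also uses. Levine \cite{Lev} made the analogous comparison for $\MGL$ under complex realization. Lemma~\ref{lem:landweber} is a variant of the observation of Hovey and Strickland \cite{HS} that Landweber exact spectra are evenly generated.

\subsection*{Conventions}
Throughout, $k$ is a subfield of $\R$ and $\N=\{1,2,\dots\}$. We work in stable $\infty$-categories, and all classes of objects are closed under equivalence. A class is closed under extensions if it contains the middle term of a cofiber sequence whenever it contains the outer terms. We write $\Sigma_T=\Sigma^{2,1}$, and $\rho=1+\sigma$ for the regular representation of $C_2$. Thus our $S^{q\rho}$ is the $S^{2q,q\sigma}$ of \cite{Hea}, to whose arXiv version we refer.

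\section{Motivic slices and quotients of $\MGL$}

In this section we recall the motivic definitions, and then prove the induction principle on which the paper rests.

\subsection{Effective and very effective spectra}

Let $\SH(k)^{\eff}$ be the localizing subcategory generated by the spectra $\Sigma^\infty_+X$ with $X$ smooth over $k$. Let $f_qE\to E$ be the colocalization of $E$ onto $\Sigma^q_T\SH(k)^{\eff}$, and let $s_qE$ be the cofiber of $f_{q+1}E\to f_qE$. These subcategories are stable and are generated by compact objects, which together generate $\SH(k)$. Hence $f_q$ and $s_q$ preserve colimits, and
\begin{equation}\label{eq:exhaust}
\colim_{p\to-\infty}f_pE\simeq E.
\end{equation}

The \emph{very effective} spectra \cite{SO} form the smallest class $\SH(k)^{\veff}$ that contains the $\Sigma^\infty_+X$ and is closed under colimits and extensions. This class lies in $\SH(k)^{\eff}$ and is preserved by $\Sigma_T$. It contains $\MGL$ \cite[Theorem 5.7]{SO}. Indeed, $\MGL$ is a colimit of spectra $\Sigma_T^{-n}\Sigma^\infty\mathrm{Th}(V)$, with $V$ a rank $n$ vector bundle on a smooth scheme, and a trivializing Zariski cover writes each of these as a colimit of spectra $\Sigma^\infty_+U$.

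\subsection{Localized quotients}

Let $L=\Z[a_1,a_2,\dots]$ be the Lazard ring, with $a_i$ of degree $i$. The formal group law of $\MGL$ gives a map $L_*\to\pi_{2*,*}\MGL$. So an element of $L_d$ acts on an $\MGL$-module $N$ by a map $\Sigma^d_TN\to N$, and we write $\MGL/a_i$ for the cofiber of $a_i$ on $\MGL$.

Let $A$ be one of $\Z$, $\Z_{(p)}$ and $\Z/p$, with Moore spectrum $\mathbb{S}A$. For $I\subseteq\N$ put
\[
Q(I)=\mathbb{S}A\otimes\colim_{\{i_1,\dots,i_r\}\subseteq I}\MGL/a_{i_1}\otimes_{\MGL}\dots\otimes_{\MGL}\MGL/a_{i_r},
\]
the colimit being over the finite subsets of $I$. By construction $Q$ takes increasing unions to colimits, and for $j\notin I$ there is a cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sigma^j_TQ(I)\xrightarrow{\ a_j\ }Q(I)\longrightarrow Q(I\cup\{j\}).
\end{equation}
Starting from $\MGL$, it follows that every $Q(I)$ is very effective.

\begin{defn}
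A \emph{localized quotient of $\MGL$}, with coefficients in $A$, is a spectrum $Q(I)[Z^{-1}]$, where $Z$ is a set of homogeneous elements of $L$.
\end{defn}

This includes all the spectra of \cite[Definition 3.4]{Hea}. If $Z$ is non-empty, the localization is the telescope of a sequence in which each element of $Z$ occurs infinitely often. In all cases, therefore, it is a filtered colimit of spectra $\Sigma^n_TQ(I)$ with $n\in\Z$.

\begin{thm}[Hopkins--Morel, Hoyois {\cite[Theorem 7.12]{Hoy}}]\label{thm:hmh}
Over a field of characteristic zero, $\MGL/(a_1,a_2,\dots)$ is equivalent to the motivic cohomology spectrum $\M\Z$.
\end{thm}

Thus $Q(\N)\simeq\M A$, and in particular $\M A$ is very effective. The motivic cohomology of smooth schemes vanishes in negative weights, which says that $f_1\M A=0$. Hence
\begin{equation}\label{eq:MA}
f_q\Sigma^n_T\M A\simeq
\begin{cases}
\Sigma^n_T\M A & q\le n,\\
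0 & q>n.
\end{cases}
\end{equation}

\subsection{Induction on the weight}

\begin{prop}\label{prop:induction}
Let $\cC$ be a class of motivic spectra that is closed under extensions and filtered colimits. Suppose that $\cC$ contains
\begin{enumerate}
\item $\Sigma^m_T\SH(k)^{\veff}$ for some $m\in\Z$, and
\item $\Sigma^n_T\M A$ for all $n\in\Z$.
\end{enumerate}
Then $\Sigma^n_TE\in\cC$ for every $n\in\Z$ and every localized quotient $E$ with coefficients in $A$.
\end{prop}

\begin{proof}
Since $\cC$ is closed under filtered colimits, it suffices to show that $\Sigma^n_TQ(I)\in\cC$ for all $n$ and $I$. We use descending induction on $n$, treating all $I$ together. For $n\ge m$ the claim follows from (1).

Assume the claim for all integers greater than $n$, and fix $I$. Put $I_j=I\cup\{1,\dots,j\}$ and $F_j=\fib(Q(I)\to Q(I_j))$. Then $F_0=0$, and there are cofiber sequences
\[
F_{j-1}\longrightarrow F_j\longrightarrow\fib\bigl(Q(I_{j-1})\to Q(I_j)\bigr)\qquad(j\ge1).
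\]
The last term is zero if $j\in I$, and is $\Sigma^j_TQ(I_{j-1})$ otherwise, by \eqref{eq:cofiber}. As $n+j>n$, applying $\Sigma^n_T$ to it gives an object of $\cC$. By closure under extensions, every $\Sigma^n_TF_j$ lies in $\cC$. Since $\colim_jQ(I_j)\simeq Q(\N)\simeq\M A$, we have a cofiber sequence
\[
\colim_j\Sigma^n_TF_j\longrightarrow\Sigma^n_TQ(I)\longrightarrow\Sigma^n_T\M A.
\]
Both outer terms lie in $\cC$, and so the middle term does too.
\end{proof}

\section{Equivariant slices and realization}

We now give a criterion for a motivic slice tower to realize to an equivariant one, and verify it for the two families in Theorem~\ref{thm:main}.

\subsection{The slice filtration for $C_2$}

The \emph{slice cells} are the $C_2$-spectra $S^{m\rho}$, $S^{m\rho-1}$ and $C_{2+}\otimes S^m$ for $m\in\Z$. Their dimensions are $2m$, $2m-1$ and $m$. Write $Y\ge n$ if $Y$ is built by colimits and extensions from slice cells of dimension at least $n$. Write $Y\le n$ if $\Map(S,Y)$ is contractible for every slice cell $S$ of dimension greater than $n$.

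The map $P_nY\to Y$ is the colocalization onto the spectra that are $\ge n$, and the slice $P^n_nY$ is the cofiber of $P_{n+1}Y\to P_nY$. If $Y'\to Y\to Y''$ is a cofiber sequence with $Y'\ge n$ and $Y''\le n-1$, then $Y'\to Y$ has the universal property of $P_nY\to Y$. Ullman's \emph{regular} slice filtration \cite{Ull} is defined in the same way, without the cells $S^{m\rho-1}$.

We call $Y$ connective if its homotopy Mackey functors $\upi_iY$ vanish for $i<0$. Equivalently, $Y$ is built from $S^0$ and $C_{2+}$ by colimits and extensions. The following facts are standard \cite[Section 4]{HHR}.

\begin{lem}\label{lem:slices}
\leavevmode
\begin{enumerate}
\item $Y\ge2q$ if and only if $\Sigma^{-q\rho}Y$ is connective. The same holds for the regular filtration.
\item The condition $Y\le n$ is preserved by extensions and filtered colimits.
\item If $\underline{B}$ is the constant Mackey functor on an abelian group $B$, then $\Sigma^{q\rho}H\underline{B}\le2q$.
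\end{enumerate}
\end{lem}

\begin{proof}
Part (2) holds because slice cells are compact. The functor $\Sigma^\rho$ permutes the slice cells and raises their dimension by $2$, so in (1) and (3) we may take $q=0$. The cells of non-negative dimension are connective and include $S^0$ and $C_{2+}$, which gives (1). The cells of positive dimension are $1$-connective, except for the connective cell $S^{\rho-1}=S^\sigma$. The cofiber sequence $C_{2+}\to S^0\to S^\sigma$ identifies $[S^\sigma,H\underline{B}]$ with the kernel of the restriction map of $\underline{B}$. This kernel is zero, which gives (3).
\end{proof}

\subsection{The comparison theorem}

By realization over $k$ we mean base change to $\R$ followed by realization over $\R$. The base change preserves motivic cohomology spectra \cite[Section 4]{Hoy}.

\begin{thm}[Heller--Ormsby {\cite[Proposition 4.8 and Theorem 4.17]{HO}}]\label{thm:ho}
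Realization is a symmetric monoidal, colimit-preserving functor $\Re\colon\SH(k)\to\SH(C_2)$. It takes $\Sigma^\infty_+X$ to $\Sigma^\infty_+X(\C)$ with the conjugation action, $S^{2,1}$ to $S^\rho$, and $\M A$ to $H\underline{A}$.
\end{thm}

Suspension spectra of $C_2$-spaces are connective, so very effective spectra have connective realization. By Lemma~\ref{lem:slices}(1),
\begin{equation}\label{eq:veff}
E\in\Sigma^q_T\SH(k)^{\veff}\quad\Longrightarrow\quad\Re E\ge2q.
\end{equation}

\begin{thm}\label{thm:compare}
Let $E\in\SH(k)$ satisfy $\Re f_qE\ge2q$ and $\Re s_qE\le2q$ for all $q\in\Z$. Then the following hold.
\begin{enumerate}
\item The maps $\Re f_qE\to\Re E$ induce equivalences of towers $\Re f_qE\simeq P_{2q}\Re E\simeq P_{2q-1}\Re E$. Hence $\Re s_qE\simeq P^{2q}_{2q}\Re E$ and $P^{2q-1}_{2q-1}\Re E=0$.
\item The regular and Hill--Hopkins--Ravenel slice towers of $\Re E$ agree.
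\item $\Re E$ is even, and $\upi_{q\rho}\Re E\cong\upi_{q\rho}\Re s_qE$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $Y=\Re E$ and $Y_q=\Re f_qE$. By \eqref{eq:exhaust}, $Y/Y_q$ is the filtered colimit of the spectra $Y_p/Y_q$ with $p<q$. Each of these is a finite extension of the spectra $\Re s_jE$ with $p\le j<q$. By Lemma~\ref{lem:slices}(2) we obtain a cofiber sequence
\begin{equation}\label{eq:cut}
Y_q\longrightarrow Y\longrightarrow Y/Y_q,\qquad Y_q\ge2q,\qquad Y/Y_q\le2q-2.
\end{equation}
So $Y_q\to Y$ has the universal property of $P_nY\to Y$ for both $n=2q$ and $n=2q-1$. The universal property makes these identifications compatible as $q$ varies, and taking cofibers gives the slices. This proves (1).

By Lemma~\ref{lem:slices}(1), both inequalities in \eqref{eq:cut} also hold for the regular filtration. The same argument then proves (2).

For (3), $\upi_{q\rho-1}$ vanishes on $Y_q$ because $\Sigma^{-q\rho}Y_q$ is connective. It vanishes on $Y/Y_q$ because $S^{q\rho-1}$ and $C_{2+}\otimes S^{2q-1}$ are slice cells of dimension $2q-1$. Hence it vanishes on $Y$. Finally, $Y_q\to Y$ is an isomorphism on $\upi_{q\rho}$ by (1). So is $Y_q\to\Re s_qE$, because $\Sigma^{-q\rho}Y_{q+1}$ is $1$-connective.
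\end{proof}

\begin{rem}
The two hypotheses are necessary for (1). By \eqref{eq:veff}, the first holds whenever $f_qE\in\Sigma^q_T\SH(k)^{\veff}$ for all $q$. The theorem therefore contains Heard's general criterion \cite[Theorem 5.15]{Hea}, without its cellularity assumptions.
\end{rem}

Let $\cC_q$ be the class of $E\in\SH(k)$ such that
\begin{enumerate}
\item[(a)] $\Re f_{q+1}E\ge2q+2$, and
\item[(b)] $\Re s_qE\simeq\Sigma^{q\rho}H\underline{B}$ for some abelian group $B$.
\end{enumerate}
A Mackey functor for $C_2$ is constant exactly when its restriction map is bijective. So (b) says that $\Sigma^{-q\rho}\Re s_qE$ has $\upi_i=0$ for $i\ne0$, and has bijective restriction map on $\upi_0$.

\begin{cor}\label{cor:criterion}
If $E\in\cC_q$ for all $q$, then the conclusions of Theorem~\ref{thm:main} hold for $E$, and $\Re E$ is strongly even.
\end{cor}

\begin{proof}
Theorem~\ref{thm:compare} applies, by Lemma~\ref{lem:slices}(3). Its last part gives $\upi_{q\rho}\Re E\cong\underline{B}$, with $B$ as in (b). Evaluating at the trivial subgroup gives $B\cong\pi_{2q}E^{\tp}$.
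\end{proof}

\subsection{The case of localized quotients}

\begin{prop}\label{prop:quotients}
If $E$ is a localized quotient of $\MGL$, then $\Sigma^n_TE\in\cC_q$ for all $n,q\in\Z$.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:induction} for $\cC_q$. The functors $\Re f_{q+1}$ and $\Re s_q$ preserve colimits. So (a) is preserved by extensions and filtered colimits. The same holds for (b), by its description in terms of homotopy groups and the five lemma.

If $X\in\Sigma^{q+1}_T\SH(k)^{\veff}$, then $f_{q+1}X\simeq X$ and $s_qX=0$. Hence $X\in\cC_q$ by \eqref{eq:veff}. This covers $X=\Sigma^n_T\M A$ when $n>q$. When $n\le q$, \eqref{eq:MA} shows that $f_{q+1}\Sigma^n_T\M A=0$, and that $s_q\Sigma^n_T\M A$ is either zero or $\Sigma^q_T\M A$. The latter realizes to $\Sigma^{q\rho}H\underline{A}$. So $\Sigma^n_T\M A\in\cC_q$ for all $n$.
\end{proof}

With Corollary~\ref{cor:criterion}, this proves Theorem~\ref{thm:main} for localized quotients.

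To name the spectra $\Re E$, recall the well-known identification $\Re\MGL\simeq M\R$. Realization takes the tautological bundles on Grassmannians to the tautological Real bundles, compatibly with direct sums and Thom spaces, and one passes to the colimit. The identification respects orientations, and hence the maps from $L$. Since $\Re$ is monoidal and preserves colimits, the localized quotients of $M\R$ are the realizations of those of $\MGL$. This gives the first half of Corollary~\ref{cor:main}.

On underlying spectra, $L_*\to\pi_{2*}MU$ is Quillen's isomorphism. So for $E=Q(I)[Z^{-1}]$ we have
\[
\pi_{2*}E^{\tp}\cong A[a_i\mid i\notin I][Z^{-1}].
\]
When $\pi_{2q}E^{\tp}$ has an $A$-basis of monomials, $P^{2q}_{2q}\Re E$ is therefore the corresponding sum of copies of $\Sigma^{q\rho}H\underline{A}$. This is the formula of \cite[Theorem 5.16]{Hea}, and the basis need not be finite.

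\subsection{The case of Landweber exact spectra}

Let $M_*$ be a Landweber exact graded $L$-module. The associated spectrum $E$ of Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO} comes with an isomorphism
\[
E_{*,*}(X)\cong\MGL_{*,*}(X)\otimes_LM_*
\]
that is natural in $X\in\SH(k)$, where $M_n$ has bidegree $(2n,n)$.

For an additive functor $\Phi$ from $\SH(k)$ to abelian groups, let $\Phi_*(\MGL)$ be the graded $L$-module with $\Phi_n(\MGL)=\Phi(\Sigma^{-n}_T\MGL)$.

\begin{lem}\label{lem:landweber}
If $\Phi$ preserves filtered colimits, then $\Phi(E)\cong(\Phi_*(\MGL)\otimes_LM_*)_0$, naturally in $\Phi$.
\end{lem}

\begin{proof}
Let $\cK$ be the homotopy category of compact objects of $\SH(k)$. In characteristic zero every $K\in\cK$ is strongly dualizable \cite{Rio}. Taking $X$ to be the dual of $K$ above proves the formula for $\Phi=[K,-]$, naturally in $K$.

For general $\Phi$, consider the evaluation map from the coend,
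\[
\int^{K\in\cK}\Phi(K)\otimes[K,X]\longrightarrow\Phi(X),\qquad y\otimes u\longmapsto u_*y.
\]
It is an isomorphism for compact $X$, by the Yoneda lemma. Both sides preserve filtered colimits in $X$, so it is an isomorphism for all $X$. Use this first for $X=E$ and then for $X=\Sigma^{-n}_T\MGL$. As $-\otimes_LM_*$ commutes with coends, we get
\[
\Phi(E)\cong\int^{K\in\cK}\Phi(K)\otimes\bigl([K,\Sigma^{-*}_T\MGL]\otimes_LM_*\bigr)_0\cong\bigl(\Phi_*(\MGL)\otimes_LM_*\bigr)_0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:landweber}
The Landweber exact spectrum $E$ lies in $\cC_q$ for all $q$, and $\pi_{2q}E^{\tp}\cong M_q$.
\end{prop}

\begin{proof}
Membership in $\cC_q$ asks for the following, where $H$ runs over the two subgroups of $C_2$:
\begin{itemize}
\item the functors $\pi^H_i\Sigma^{-(q+1)\rho}\Re f_{q+1}$ vanish for $i<0$;
\item the functors $\pi^H_i\Sigma^{-q\rho}\Re s_q$ vanish for $i\ne0$;
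\item the restriction map $\pi^{C_2}_0\Sigma^{-q\rho}\Re s_q\to\pi^e_0\Sigma^{-q\rho}\Re s_q$ is an isomorphism.
\end{itemize}
All these functors are additive and preserve filtered colimits. The conditions hold at every $\Sigma^n_T\MGL$ by Proposition~\ref{prop:quotients}. By Lemma~\ref{lem:landweber} they hold at $E$.

For $\Phi=\pi^e_{2q}\Re$ we have $\Phi_n(\MGL)=\pi_{2q+2n}MU=L_{q+n}$, so the lemma gives $\Phi(E)\cong M_q$.
\end{proof}

Corollary~\ref{cor:criterion} now gives the remaining cases of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\end{document}
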